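\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\eps}{\epsilon}

\title{Relaxation of Liouville Brownian motion at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville Brownian motion is the diffusion of the random metric $e^{\gamma\phi}|dz|^2$. For $\gamma<2$ it relaxes exponentially fast. At the critical value $\gamma=2$ its spectral gap was recently shown to vanish. We determine the speed of relaxation in this case. On the sphere, $t$ times the difference between the heat kernel and its equilibrium value converges in law to $1/(2\cN^2)$, where $\cN$ is a standard Gaussian variable independent of the field. The total variation distance to equilibrium obeys a similar law. For the diffusion killed outside a domain, the survival probability decays like $t^{-2}$ and the heat kernel like $t^{-3}$, with explicit limit laws. All these limits come from a $1/2$-stable random measure which describes the bottom of the spectrum. The proofs treat a typical point of the critical measure as a puncture at the Seiberg bound.
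\end{abstract}

\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, critical Gaussian multiplicative chaos, Liouville Brownian motion, heat kernel, mixing, traps, Bessel process.

\tableofcontents

\section{Introduction and main results}

This paper deals with the long time behaviour of the diffusion attached to two dimensional Liouville Quantum Gravity (LQG) at the critical coupling $\gamma=2$. We first recall what is known and then state our results. Background can be found in \cite{Ber,Bsurvey,GRV,RV}.

\subsection{Summary of Liouville Brownian motion}

Let $X$ be the Gaussian Free Field (GFF) with vanishing mean on the sphere $\S^2=\mathbb C\cup\{\infty\}$ with round metric $\hat g=4(1+|z|^2)^{-2}$. Set $\phi=X+\frac Q2\ln\hat g$ with $Q=\frac2\gamma+\frac\gamma2$. For $\gamma<2$, Liouville Brownian motion is the time change of Brownian motion by the chaos measure $e^{\gamma\phi}d^2z$ \cite{Ber,GRV}. In finite volume its generator has discrete spectrum \cite{AK,MRVZ}, so relaxation is exponential. Berestycki and Wong \cite{BW} proved a Weyl law for the eigenvalues, with a constant that blows up as $\gamma\to2$. They asked what becomes of the spectral geometry of LQG at $\gamma=2$ \cite[Section 1.2]{BW}.

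At $\gamma=2$ one has $Q=2$, and the volume form is the critical measure \cite{DRSV1,DRSV2,Pow}
\begin{equation}\label{defM}
M(dz)=\lim_{s\to\infty}\big(2s-\phi_s(z)\big)e^{2\phi_s(z)-2s}\,d^2z,
\end{equation}
where $\phi_s(z)$ is the average of $\phi$ on the circle of radius $e^{-s}$ around $z$. Rhodes and Vargas \cite{RV} constructed the corresponding diffusion. Its semigroup is $P_t=e^{-tH}$, where $H=-\frac12M^{-1}\Delta$ acts on $L^2(M)$, and its invariant law is $\bar M=M/M(\S^2)$. The measure $M$ has only a logarithmic modulus of continuity \cite{BKNSW}, and the subcritical theory breaks down. The closest result to ours is due to Wong \cite[Theorem 1.7]{Wong}: the critical generator does not have discrete spectrum, and $0$ belongs to its essential spectrum. So there is no spectral gap. This leaves the question of how fast the diffusion relaxes, and of what the spectrum looks like near $0$. We know of no earlier result that gives a rate.

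Our method comes from the construction by David, Kupiainen, Rhodes and Vargas \cite{DKRV} of vertex operators of weight $Q$. They split the field around the puncture into a radial part and an independent lateral noise, sort the configurations by the extremum of the radial part, and obtain a three dimensional Bessel process. When $\gamma=Q=2$, a point sampled from $M$ is such a puncture. We sort by the value of the extremum and also by the time at which it is reached. A late extremum is a pocket of mass at the end of a long, almost empty cylinder, and these pockets trap the diffusion.

\subsection{Main results}

Let $\Sigma_0$ be the set of points $x$ where $\int\ln^2d(x,y)\,M(dy)<\infty$, with $d$ the chordal distance. Almost surely it has full $M$-measure and contains any given point. The heat kernel $p_t(x,y)$ with respect to $M$ is defined for $x,y\in\Sigma_0$ (Section \ref{sec:back}). We write $Y_t\Rightarrow Y$ for \emph{stable} convergence as $t\to\infty$: $\E[\Psi G(Y_t)]\to\E[\Psi G(Y)]$ for all bounded continuous $G$ and all bounded measurable functions $\Psi$ of the field. Throughout, $\cN$ is a standard Gaussian variable independent of the field.

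\begin{theorem}\label{th1}
Let $x,y\in\Sigma_0$, possibly depending on the field. Then, jointly,
\[
t\Big(p_t(x,y)-\frac1{M(\S^2)}\Big)\Rightarrow\frac1{2\cN^2},\qquad
t\,\sup_{E\subset\S^2}\big|P_t\1_E(x)-\bar M(E)\big|\Rightarrow\frac{M(\S^2)}{2\cN^2}.
\]
\end{theorem}

The first limit depends neither on the points nor on the surface. To describe the bottom of the spectrum, let $(z_i,a_i,k_i)$ be, conditionally on the field, a Poisson process on $\S^2\times(0,\infty)^2$ with intensity
\begin{equation}\label{defnu}
M(dz)\,\nu(da,dk),\qquad \nu(da,dk)=\frac{1}{\pi\sqrt2}\,\frac{da}{a^{3/2}}\,dk,
\end{equation}
and set $\Xi=\sum_ia_i\delta_{(z_i,k_i)}$. For $\psi\geq0$ the conditional expectation of $\exp(-\int\psi\,d\Xi)$ is $\exp(-\sqrt{2/\pi}\iint\sqrt\psi\,dM\,dk)$. Since $\E\,e^{-c^2/\cN^2}=e^{-\sqrt2c}$ for $c\geq0$, this means that, given the field,
\begin{equation}\label{levy}
\int\psi\,d\Xi\ \overset{law}{=}\ \frac1{\pi\cN^2}\Big(\iint\sqrt{\psi(z,k)}\,M(dz)\,dk\Big)^2 .
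\end{equation}
Let $\mathcal A$ be the class of Lipschitz functions $F:[0,\infty)\to\R$ that decay exponentially. Norms and scalar products are those of $L^2(M)$.

\begin{theorem}\label{th2}
Let $f$ be a continuous function on $\S^2$ and $f^\circ=f-\int f\,d\bar M$. Jointly for finitely many $f$ and $F\in\mathcal A$,
\[
t\,\|F(tH)f^\circ\|^2\Rightarrow\int f^\circ(z)^2F(k^2)^2\,\Xi(dz,dk).
\]
In particular, as $\lambda\to0$,
\begin{equation}\label{weyl}
\frac1\lambda\,\big\|\1_{(0,\lambda]}(H)f\big\|^2\Rightarrow\frac1{\pi\cN^2}\Big(\int|f^\circ|\,dM\Big)^2 .
\end{equation}
\end{theorem}

Next let $D\subset\S^2$ be a smooth domain with $\bar D\neq\S^2$. Let $g_D$ be the Dirichlet Green function of $-\frac12\Delta$ in $D$, and let $P^D_t$, $p^D_t$ refer to the diffusion killed on leaving $D$. Thus $P_t^D1(x)$ is the probability of surviving up to time $t$.

\begin{theorem}\label{th3}
For fixed $x,y\in D$, each of the following convergences holds:
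\begin{align*}
t\int_DP^D_t1\,dM&\Rightarrow\frac{M(D)^2}{2\cN^2},\\
t^2\,P^D_t1(x)&\Rightarrow\frac1{\pi\cN^2}\Big(\int_D\sqrt{g_D(x,z)}\,M(dz)\Big)^2,\\
t^3\,p^D_t(x,y)&\Rightarrow\frac1{2\cN^2}\Big(\int_D\sqrt{g_D(x,z)g_D(y,z)}\,M(dz)\Big)^2 .
\end{align*}
\end{theorem}

\noindent{\bf Remark 1.} {\it The limits are not functions of the field, so none of these convergences holds in probability. Being stable, they persist under any law that is absolutely continuous with respect to that of the GFF.}
\smallskip

\noindent{\bf Remark 2.} {\it Formula \eqref{weyl} shows that $H$ has spectrum in every interval $(0,\lambda]$, which is Wong's conclusion in our geometry, and it gives the spectral weight of this interval. The weight is linear in $\lambda$ and its prefactor is an integral against the volume form, as in Weyl's law. Here, however, the regime is $\lambda\to0$, the volume enters squared, and there is a random factor.}
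\smallskip

\noindent{\bf Remark 3.} {\it The exponents have a simple heuristic explanation. A pocket of mass $m$ and diameter $e^{-\ell}$ holds the diffusion for a time $m\ell/\pi$. Such pockets occur with an intensity proportional to $M(dz)\,m^{-2}dm\,\ell^{-3/2}d\ell$. The heaviest ones with holding time of order $t$ therefore have $m\approx t^{-1}$ and $\ell\approx t^2$. Their number is of order one, and each is hit with probability of order $1/\ell\approx t^{-2}$.}
\smallskip

\noindent{\bf Remark 4.} {\it Several ingredients are borrowed. The Bessel description of typical points goes back to \cite{AS,DRSV1}. Williams' decomposition was used to compute tails of chaos measures in \cite{RVtail}, and the factor $m^{-2}dm$ reflects the critical tail found in \cite{BKNSW,Wtail}. Stable measures directed by critical chaos appear in the glassy phase \cite{BL,MRV}, where they also govern a trapped dynamics \cite{CGL}. The Poisson limit is identified through Mecke's equation \cite{LP}.}
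\smallskip

We work with the free field on the sphere only. Surfaces of higher genus and fields with vertex insertions are not treated.

\section{Background and notations}\label{sec:back}

\noindent{\bf Basic notations.} We set $L(x,y)=\ln(2/d(x,y))\geq0$, $U(x)=\int L(x,y)M(dy)$ and $M(f)=\int f\,dM$. A property holds w.h.p.\ if its probability tends to $1$ as $t\to\infty$. For random quantities, $o(\cdot)$ is understood in probability. We fix $\eps=1/200$.

\medskip\noindent{\bf Gaussian free fields.} We use the charts $z$ and $1/z$, and $B(x,r)$ is a Euclidean disc in the chart at hand. In either chart, the law of $\phi$ restricted to a disc is absolutely continuous with respect to that of a Dirichlet GFF $h$ in a larger disc. Almost sure statements, w.h.p.\ statements and stable limits that involve only this restriction therefore pass from $h$ to $\phi$.

\medskip\noindent{\bf Critical chaos.} Let $h$ be a Dirichlet GFF in a disc, $h_s(x)$ its average on $\partial B(x,e^{-s})$, and $V_s(x)=2s-h_s(x)$. Let $\K'$ be a closed disc at distance more than $1$ from the boundary. We use the following facts.
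\begin{itemize}
\item[(C1)] The measures $V_se^{2h_s-2s}d^2x$ converge weakly in probability to a measure $M$, and $e^{2h_s-2s}d^2x$ converges to $0$.
\item[(C2)] The event $\mathcal C_b=\{V_s(x)>-b\text{ for all }s\geq0,\ x\in\K'\}$ has probability tending to $1$ as $b\to\infty$.
\item[(C3)] For each $b>0$, the total masses on $\K'$ of the following measures are uniformly integrable:
\[
D^b_s(dx)=(b+V_s(x))\,\1_{\{\min_{[0,s]}V(x)>-b\}}\,e^{2h_s(x)-2s}\,d^2x .
\]
\item[(C4)] $M$ has no atoms, and the mass of a relatively compact open set has moments of all orders $q<1$. The measure is conformally covariant, and adding a continuous function $\varphi$ to $h$ multiplies it by $e^{2\varphi}$.
\end{itemize}
For (C1)--(C3) see \cite[Theorems 1.1 and 2.7, Lemma 2.3, Proposition 3.6]{Pow}, where $s$ is replaced by the variance of $h_s(x)$, which differs from $s$ by a bounded function of $x$. For (C4) see \cite{DRSV1,DRSV2}.

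\medskip\noindent{\bf The heat kernel.} By \cite[Section 4]{RV}, $\frac12\int|\nabla u|^2$ with domain $H^1(\S^2)\cap L^2(M)$ is a Dirichlet form on $L^2(M)$, functions being taken quasi-continuous. The operator $H$ is the one associated with this form. Put $g=L/\pi$ and $g\rho=\int g(\cdot,y)\rho(y)M(dy)$. By the definition of the Green function,
\begin{equation}\label{inverse}
H(g\rho)=\rho\qquad\text{if $\rho$ and $g|\rho|$ are bounded and $M(\rho)=0$.}
\end{equation}
Fix a bounded $\rho_0\geq0$ with $M(\rho_0)=1$ and $g\rho_0$ bounded. By Lemmas \ref{traps} and \ref{maxp}, a multiple of $\1_{\{U\leq u\}}$ with $u$ large will do. If $v$ is in the domain of $H$, then $v-g(Hv)$ is constant. Hence the circle averages of $v$ at $x\in\Sigma_0$ converge to
\[
v(x)=\langle v,\rho_0\rangle+\langle Hv,\,g(x,\cdot)-g\rho_0\rangle .
\]
Taking $v=P_tf$ we get $P_tf(x)=\langle p_t(x,\cdot),f\rangle$, where
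\begin{equation}\label{heat}
p_t(x,\cdot)=P_t\rho_0+HP_t\big(g(x,\cdot)-g\rho_0\big),\qquad p_t(x,y)=\langle p_{t/2}(x,\cdot),p_{t/2}(y,\cdot)\rangle .
\end{equation}
For the killed diffusion, \eqref{inverse} and \eqref{heat} hold on $L^2(D,M)$ with $g$ replaced by $g_D$, with $\rho_0=0$, and without the condition $M(\rho)=0$.

\section{Partition of the surface}\label{sec:part}

We split the sphere into a few traps and a remainder that is invisible at time $t$. The theorems follow from the next two lemmas. Both involve a parameter $R>1$, because the traps in $\{|z|\leq R\}$ and in $\{|z|>R\}$ are built in different charts. In this section constants may depend on the field and on $R$, but not on $t$.

\begin{lemma}\label{traps}
Almost surely $M(\S^2\setminus\Sigma_0)=0$ and, for each $\eta>0$,
\begin{equation}\label{tailU}
M(U>u)\leq Cu^{-1+\eta},\qquad u\geq1 .
\end{equation}
If $x$ is a fixed point and $\Gamma$ a fixed point or smooth curve, then $x\in\Sigma_0$ almost surely, and w.h.p.
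\begin{equation}\label{thin}
\int_{\{d(y,\Gamma)\leq2e^{-\ln^2t}\}}\big(1+L(x,y)^2\big)M(dy)\leq t^{-10}.
\end{equation}
Moreover, w.h.p.\ there are disjoint Borel sets $B_1,\dots,B_N$, points $z_i$ and numbers $\ell_i$ with the following properties, where $m_i=M(B_i)$.
\begin{itemize}
\item[(T1)] $\ell_i\geq\frac12t^{2-3\eps}$, \ $m_i\geq\frac12t^{-1-2\eps}$, \ and $\sum_im_i\leq t^{-1+3\eps}$.
\item[(T2)] For $y\in B_i$: \ $L(y,z_i)\geq\ell_i-2t$ \ and \ $\int_{B_i}(L(y,y')-\ell_i)_+M(dy')\leq2tm_i$.
\item[(T3)] $M(\{L(\cdot,z_i)\geq2t\}\setminus B_i)\leq2t^{-1.4}$.
\item[(T4)] $M(\{U>t^{1-\eps}\}\setminus\bigcup_iB_i)\leq t^{-1-\eps/4}$.
\end{itemize}
\end{lemma}

We call the sets $B_i$ traps, and we put
\[
a_i=tm_i,\qquad k_i=\Big(\frac{\pi t}{m_i\ell_i}\Big)^{1/2}.
\]
By (T1), $N\leq2t^{5\eps}$ and $k_i^2\leq Ct^{5\eps}$. By (T1), (T2) and \eqref{thin}, w.h.p.\ no trap comes within distance $e^{-\ln^2t}$ of a given $\Gamma$.

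Say that a deterministic function $\psi(z,k)$ is \emph{admissible} if it is continuous for $z$ outside a closed set of Lebesgue measure zero, and if $|\psi(z,k)|\leq\psi^*(z)e^{-ck^2}$, where $c>0$ and $\psi^*=C(1+\sum_jL(\cdot,x_j)^2)$ for finitely many fixed points $x_j$.

\begin{lemma}\label{poisson}
The traps can be chosen so that, jointly for finitely many admissible $\psi$,
\[
\sum_{|z_i|\leq R}a_i\psi(z_i,k_i)\Rightarrow\int_{\{|z|\leq R\}}\psi\,d\Xi .
\]
The same holds for the sum and the integral over $\{|z|>R\}$.
\end{lemma}

The integral over $\{|z|>R\}$ tends to $0$ as $R\to\infty$. Consequently, if a quantity $\mathcal Y_t$ does not depend on $R$, then
\begin{equation}\label{glue}
\mathcal Y_t=\sum_ia_i\psi(z_i,k_i)+o(1)\ \text{ for every }R\qquad\text{implies}\qquad\mathcal Y_t\Rightarrow\int\psi\,d\Xi .
\end{equation}
The next statement says that, at time $t$, the semigroup acts diagonally on the traps.

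\begin{proposition}\label{diag}
Let $F\in\mathcal A$. W.h.p., for all bounded measurable $f$,
\[
\Big\|F(tH)\big(f-M(f)\rho_0\big)-\sum_i f_i\,F(k_i^2)\1_{B_i}\Big\|\leq C\|f\|_\infty\,t^{-1/2-\eps/8},
\]
where $f_i=M(f\1_{B_i})/m_i$. The same holds for the killed diffusion, with $\rho_0=0$ and the sum restricted to $z_i\in D$.
\end{proposition}

\begin{proof}
Assume $\|f\|_\infty\leq1$. Since $\lambda F(\lambda)$ is bounded, \eqref{inverse} gives
\begin{equation}\label{smooth}
\|F(tH)\rho\|\leq Ct^{-1}\|g\rho\|
\end{equation}
for every $\rho$ as in \eqref{inverse}.

\emph{The potential of a trap.} Put $L_i=\min(L(\cdot,z_i),\ell_i)$. By the triangle inequality and the first part of (T2), $\min(L(y,y'),\ell_i)=L_i(y)+O(t)$ for all $y'\in B_i$ and all $y$. By Lemma \ref{maxp}, the second part of (T2) holds for all $y\in\S^2$ with $3t$ in place of $2t$. So for $\rho$ vanishing outside $B_i$ we have, uniformly on $\S^2$,
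\begin{equation}\label{pot}
\pi\,g\rho=M(\rho)L_i+O(tm_i\|\rho\|_\infty).
\end{equation}
This is also true on $D$ for $g_D$. Indeed $\pi g_D(y,y')=L(y,y')+O(\ln^2t)$ when $d(y',\partial D)\geq e^{-\ln^2t}$.

\emph{A trap is almost an eigenfunction.} Let
\[
u_i=\frac{\pi}{m_i\ell_i}\,g(\1_{B_i}-m_i\rho_0)=\frac{L_i}{\ell_i}+O\Big(\frac t{\ell_i}\Big).
\]
The function $L_i/\ell_i$ takes values in $[0,1]$. It equals $1+O(t/\ell_i)$ on $B_i$ and $O(t/\ell_i)$ on $\{L(\cdot,z_i)<2t\}$. By (T1) and (T3), $\|u_i-\1_{B_i}\|\leq Ct^{-0.7}$. Also $tHu_i=k_i^2(\1_{B_i}-m_i\rho_0)$, so $\|(tH-k_i^2)u_i\|\leq Ct^{-0.7+5\eps}$. Since $F$ is bounded and Lipschitz, the spectral theorem gives
\[
\|F(tH)\1_{B_i}-F(k_i^2)\1_{B_i}\|\leq Ct^{-0.7+5\eps}.
\]
By \eqref{smooth} and \eqref{pot}, we also have $\|F(tH)((f-f_i)\1_{B_i})\|\leq Cm_i$. Summing over the at most $2t^{5\eps}$ traps,
\[
\Big\|F(tH)\sum_if\1_{B_i}-\sum_if_iF(k_i^2)\1_{B_i}\Big\|\leq Ct^{-0.65}.
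\]

\emph{The remainder.} Let $T=t^{1-\eps}$ and $W=\{U\leq T\}\setminus\bigcup_iB_i$. Lemma \ref{maxp} gives $g\1_W\leq C+\min(U,T)$. By \eqref{tailU}, $\|\min(U,T)\|^2\leq CT^{1+\eta}$. Taking $\eta$ small and using \eqref{smooth},
\[
\big\|F(tH)\big(f\1_W-M(f\1_W)\rho_0\big)\big\|\leq Ct^{-1/2-\eps/4}.
\]
The same bound holds in the killed case because $g_D\leq g+C$. By (T4), the part of $f$ outside $W\cup\bigcup_iB_i$ has norm at most $t^{-1/2-\eps/8}$. Finally $|M(f)-M(f\1_W)|\leq2t^{-1+3\eps}$. Adding these errors proves the claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{th1}.} Write $A=M(\S^2)$. Apply Proposition \ref{diag} with $f=1$ and $F(\lambda)=e^{-\lambda/2}$. The second term of $p_{t/2}(x,\cdot)$ in \eqref{heat} has norm $O(1/t)$, so in $L^2(M)$
\begin{equation}\label{half}
p_{t/2}(x,\cdot)-\frac1A=-\frac1A\sum_ie^{-k_i^2/2}\1_{B_i}+o(t^{-1/2}).
\end{equation}
By Lemma \ref{poisson}, $S_t=\sum_ia_ie^{-k_i^2}$ is tight, so the main term has norm of order $t^{-1/2}$. Taking the scalar product with the same expansion at $y$ gives
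\[
t\big(p_t(x,y)-A^{-1}\big)=A^{-2}S_t+o(1).
\]
Next apply Proposition \ref{diag} to $f=\1_E-\bar M(E)$ and take the scalar product with \eqref{half}. Uniformly in $E$,
\[
t\big(P_t\1_E(x)-\bar M(E)\big)=-\frac1A\sum_ia_ie^{-k_i^2}\Big(\frac{M(E\cap B_i)}{m_i}-\bar M(E)\Big)+o(1).
\]
The last bracket has modulus at most $1$, and it tends to $1$ for $E=\bigcup_iB_i$. So the supremum over $E$ of the modulus of the left side is $A^{-1}S_t+o(1)$. We conclude by \eqref{glue} and \eqref{levy}, since $\int_0^\infty e^{-k^2/2}dk=\sqrt{\pi/2}$.\qed

\medskip\noindent{\it Proof of Theorem \ref{th2}.} Proposition \ref{diag} and the uniform continuity of $f$ give
\[
t\|F(tH)f^\circ\|^2=\sum_ia_if^\circ(z_i)^2F(k_i^2)^2+o(1).
\]
Expanding $(f^\circ)^2$ gives three admissible functions, with coefficients that depend on the field but not on $t$. So Lemma \ref{poisson} applies as in \eqref{glue}. For \eqref{weyl}, take $t=1/\lambda$, note that the kernel of $H$ consists of the constants, and approximate $\1_{[0,1]}$ from above and below by squares of functions in $\mathcal A$.\qed

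\medskip\noindent{\it Proof of Theorem \ref{th3}.} By \eqref{heat}, $t\,p^D_{t/2}(x,\cdot)$ is obtained by applying $F(tH)$ to $g_D(x,\cdot)$, where now $H$ is the killed generator and $F(\lambda)=\lambda e^{-\lambda/2}$. By \eqref{thin}, setting $g_D(x,\cdot)$ to zero within distance $e^{-\ln^2t}$ of $x$ changes it by at most $Ct^{-5}$ in norm. The resulting function is bounded by $C\ln^2t$. On $B_i$ it equals $g_D(x,z_i)+O(e^{-t})$, by (T2) and the gradient estimate for harmonic functions. Proposition \ref{diag} now gives
\begin{align*}
P^D_{t/2}1&=\sum_{z_i\in D}e^{-k_i^2/2}\1_{B_i}+o(t^{-1/2}),\\
t\,p^D_{t/2}(x,\cdot)&=\sum_{z_i\in D}g_D(x,z_i)\,k_i^2e^{-k_i^2/2}\1_{B_i}+o(t^{-1/2}).
\end{align*}
Taking scalar products, the three quantities in the theorem are of the form \eqref{glue}, with $\psi$ equal to $\1_D(z)e^{-k^2}$ times $1$, $k^2g_D(x,z)$ and $k^4g_D(x,z)g_D(y,z)$ respectively. The constants follow from \eqref{levy}, $\int_0^\infty ke^{-k^2/2}dk=1$ and $\int_0^\infty k^2e^{-k^2/2}dk=\sqrt{\pi/2}$.\qed

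\medskip It remains to prove Lemmas \ref{traps} and \ref{poisson}.

\section{Decomposition of the GFF at a typical point}\label{sec:dec}

From now on we work in one chart. Let $\K$ be the disc $\{|z|\leq R\}$, or $\{|1/z|\leq1/R\}$ in the second chart, and let $\K'$ be its closed $1$-neighbourhood. We replace $\phi$ by a Dirichlet GFF $h$ in a much larger disc. Constants may depend on $\K$ and $b$.

For $x\in\K'$ write $s_x(y)=\ln(1/|y-x|)$. Let $\mathcal G_x$ be generated by $h$ outside $B(x,1)$ and by the lateral part $h(y)-h_{s_x(y)}(x)$ inside. As in \cite[Section 4]{DKRV}, $h_s(x)-h_0(x)$ is a Brownian motion independent of $\mathcal G_x$. By (C4), on $B(x,1)\setminus\{x\}$,
\begin{equation}\label{radial}
M(dy)=e^{-2V_{s_x(y)}(x)}\mu_x(dy),
\end{equation}
where the measure $\mu_x$ is $\mathcal G_x$-measurable.

Fix $b>0$ and set $\beta_s=b+V_s(x)$ and $w(x)=\E[(\beta_0)_+e^{2h_0(x)}]$. Define a law $\Theta_x$ for the field as follows. On $\mathcal G_x$ it has density $(\beta_0)_+e^{2h_0(x)}/w(x)$ with respect to $\P$. Given $\mathcal G_x$, the process $\beta$ is a three dimensional Bessel process started from $\beta_0$. This is the law of a $Q$-puncture at $x$ with a barrier, as in \cite{DKRV}. It is absolutely continuous with respect to $\P$ outside any neighbourhood of $x$, so \eqref{radial} still holds.

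\begin{lemma}\label{palm}
There is a random measure $M^b\leq M$ on $\K'$, equal to $M$ on $\mathcal C_b$, such that
\[
\Theta(dx,dh):=M^b(dx)\,\P(dh)=w(x)\,d^2x\,\Theta_x(dh).
\]
\end{lemma}

\begin{proof}
By (C3) and the Dunford--Pettis theorem, along a subsequence $D^b_s(f)$ converges weakly in $L^1(\P)$ for every continuous $f$. The limit is $M^b(f)$ for some random measure $M^b$. For $b'\geq b$ we have $D^b_s\leq D^{b'}_s$, and $D^{b'}_s\to M$ in probability on $\mathcal C_{b'}$ by (C1). With (C2), this gives $M^b\leq M$, with equality on $\mathcal C_b$.

By Girsanov's theorem and the $h$-transform of Brownian motion killed at $0$, we have $D^b_s(dx)\P(dh)=w(x)d^2x\,\Theta_{x,s}(dh)$, where $\Theta_{x,s}$ agrees with $\Theta_x$ on $\mathcal G_x\vee\sigma(\beta_u,u\leq s)$. The two laws differ only through the radial part in $B(x,e^{-s})$, which tends to $0$ in $L^2(d^2y)$ in probability under both. So $\Theta_{x,s}\to\Theta_x$ weakly on $H^{-1}$, and this identifies the limit.
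\end{proof}

By Markov's inequality and (C2), we obtain the following rule for sets $\mathcal E_t$ of points defined in terms of the field:
\begin{equation}\label{markov}
\text{if }\Theta(\mathcal E_t)=o(\delta_t)\text{ for every }b,\text{ then }M(\mathcal E_t)\leq\delta_t\text{ w.h.p.}
\end{equation}
Since $w$ is bounded, $\E M^b(f)\leq C\int f\,d^2x$ for deterministic $f\geq0$. This proves \eqref{thin}. It also shows that a fixed point lies in $\Sigma_0$ and that a fixed Lebesgue null set is $M$-null, almost surely.

For integers $j\geq0$ let $A_j(x)=\{j\leq s_x<j+1\}$ and $Z_j=\mu_x(A_j(x))$.

\begin{lemma}\label{lateral}
We have $\Theta_x[Z_j^{1/4}+Z_j^{-1/4}]\leq C$, uniformly in $j$ and $x\in\K'$.
\end{lemma}

\begin{proof}
For the whole plane GFF, the law of $Z_j$ depends neither on $j$ nor on $x$, by scale and translation invariance. It has moments of all orders $q<1$, by (C4) and H\"older's inequality. The whole plane field is $h$ plus a harmonic function, whose oscillation on the $1$-neighbourhood of $\K'$ has Gaussian tails. Hence $\E[Z_j^{1/2}+Z_j^{-1/2}]\leq C$. The density of $\Theta_x$ on $\mathcal G_x$ is bounded in $L^2$, and we conclude by the Cauchy--Schwarz inequality.
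\end{proof}

Set $n=\lceil t\rceil$. We attach two marks to a point $x$:
\[
m(x)=M(B(x,e^{-3n})),\qquad \ell(x)=\text{the first time at which $V_s(x)$ attains its infimum over $s\geq3n$}.
\]
If the infimum is not attained we put $\ell(x)=\infty$. Both marks depend only on the field in the closed disc of radius $e^{-3n}$ around $x$. Let $\mathcal F_{x,n}=\mathcal G_x\vee\sigma(\beta_s,s\leq2n)$, which contains the field outside $B(x,e^{-2n})$. The next lemma is the main computation. The law of the lateral noise drops out of it because the value of the infimum is uniformly distributed.

\begin{lemma}\label{marks}
Under $\Theta_x$ and given $\mathcal F_{x,n}$, the pair $(m(x),\ell(x))$ has on $\{\ell\geq4n\}$ the density
\[
\frac{\varrho_n(m,\ell)}{2\sqrt{2\pi}\;m\,\ell^{3/2}},\qquad\text{where }\Theta_x[\varrho_n(m,\ell)]\leq C .
\]
Moreover $\Theta_x[|\varrho_n(m,\ell)-1|]\to0$, uniformly for $x\in\K'$ and $(nm,\ell/n^2)$ in compact subsets of $(0,\infty)^2$.
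\end{lemma}

\begin{proof}
Put $r=\beta_{2n}$, and let $\mathsf p_n$ be the centred Gaussian density of variance $n$. Given $\mathcal F_{x,n}$, the variable $\beta_{3n}$ has density $y\,q(y)$, where
\[
q(y)=r^{-1}\big(\mathsf p_n(y-r)-\mathsf p_n(y+r)\big).
\]
We use Williams' decomposition \cite[Chapter VI, Section 3]{RY}. Given $\beta_{3n}$, the infimum $J=\inf_{s\geq3n}\beta_s$ is uniform on $[0,\beta_{3n}]$. Given also $J$, the path $\omega=\beta_{3n+\cdot}-J$ is a Brownian motion started from $v=\beta_{3n}-J$ until it hits $0$ at a time $\sigma$. It then continues as an independent Bessel process started from $0$.

Thus $(v,J)$ has density $q(v+J)$, and the law of $\omega$ depends on $v$ only. The time $\sigma$ has density $v(2\pi\sigma^3)^{-1/2}e^{-v^2/2\sigma}$. By \eqref{radial},
\[
\ell(x)=3n+\sigma,\qquad m(x)=e^{2b-2J}S,\qquad S=\int_{B(x,e^{-3n})}e^{-2\omega(s_x(y)-3n)}\mu_x(dy).
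\]
For fixed $v$ and $\omega$ we change variables from $J$ to $m$, so that $|dJ|=dm/2m$. This gives the stated density with
\begin{equation}\label{rho}
\varrho_n(m,\ell)=\Big(\frac\ell\sigma\Big)^{3/2}\int_0^\infty v\,e^{-v^2/2\sigma}\,E_{v,\sigma}\big[q(v+J)\1_{\{J>0\}}\big]\,dv .
\end{equation}
Here $\sigma=\ell-3n$, $J=b+\frac12\ln(S/m)$, and $E_{v,\sigma}$ averages over $\omega$ given $v$ and $\sigma$.

We have $q(y)\leq2n^{-1}y\,\mathsf p_n(y-r)$, so
\begin{equation}\label{dom}
\sup_{y\geq v}q(y)\leq\frac Cn\Big(1+\frac r{\sqrt n}\Big)e^{-(v-r)_+^2/4n}.
\end{equation}
The integral of the right side against $v\,dv$ is at most $C(1+r/\sqrt n)^3$, which is bounded in $L^2(\Theta_x)$. This proves the bound on $\varrho_n$.

Now let $m\asymp1/n$ and $\ell\asymp n^2$, and let $\tilde\omega=\omega(\sigma+\cdot)$ be the Bessel part of the path. Then
\[
e^{-2\max_{[0,2]}\tilde\omega}\,Z_{\lceil\ell\rceil}\ \leq\ S\ \leq\ \sum_{j<\lceil\ell\rceil}Z_j+\sum_{j\geq\lceil\ell\rceil}Z_j\,e^{-2\min_{[j-\ell,j+1-\ell]}\tilde\omega}.
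\]
These bounds do not involve $v$. By Lemmas \ref{lateral} and \ref{bessel}, the upper bound has a moment of order $1/4$ at most $Cn^2$, and the inverse of the lower bound is tight. So with probability tending to $1$ we have $n^{-1/2}\leq S\leq n^9$, and then $0<J\leq C\ln n$. On this event $|q(v+J)-q(v)|\leq Cn^{-3/2}\ln n$, because $|q'|\leq\sup|\mathsf p_n''|$. By \eqref{dom}, only $v=O(\sqrt n)$ contributes to \eqref{rho}, and there $e^{-v^2/2\sigma}\to1$. Since $\ell/\sigma\to1$ and $\int_0^\infty vq(v)\,dv=1$, the convergence follows.
\end{proof}

\section{Construction of the traps}\label{sec:traps}

In this section we prove Lemma \ref{traps}. Call an integer $j\geq n$ \emph{low} for $x$ if
\[
\min_{s\in[j,j+1]}V_s(x)\leq\kappa_j:=\ln^2(j\vee n^3).
\]
Call $x\in\K'$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(B1)] some $j\geq n$ is not low, and $M(A_j(x))>j^{-20}$;
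\item[(B2)] some $j\geq n^3$ is low;
\item[(B3)] there are low $j<j'$ with $j'\geq n^{2-4\eps}$ and $j'-j\geq n-1$.
\end{itemize}

\begin{lemma}\label{bad}
We have $\Theta(\text{\rm B1})\leq Cn^{-10}$ and $\Theta(x\text{ is bad})\leq Cn^{-1.45}$. For $n\leq j_0\leq n^3$,
\begin{equation}\label{low}
\Theta(\text{some }j\geq j_0\text{ is low})\leq Cj_0^{-1/2}\ln^6n .
\end{equation}
\end{lemma}

\begin{proof}
If $j$ is not low then $M(A_j(x))\leq e^{-2\kappa_j}Z_j$ by \eqref{radial}. So (B1) is controlled by Lemma \ref{lateral} and a union bound. By Lemma \ref{bessel}, $j$ is low with probability at most $C\kappa_j^3j^{-3/2}$. This gives \eqref{low}, which covers (B2).

For (B3) we may assume $j'<n^3$. By the Markov property, $j$ and $j'$ are both low with probability at most $Cj^{-3/2}(j'-j)^{-3/2}\ln^{12}n$. Both $j$ and $j'-j$ are at least $n-1$, and one of them is at least $n^{2-4\eps}/2$. The sum over such pairs is at most $Cn^{-3/2+2\eps}\ln^{12}n$.
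\end{proof}

\subsection{Proof of \eqref{tailU}}

Let $\mathcal H_n=\{x\in\K':M(B(x,e^{-n}))>n^{-10}\}$. Since $M$ has no atoms, a point of $\mathcal H_n$ satisfies (B1) or has a low index. So $\Theta(\mathcal H_n)\leq Cn^{-1/2}\ln^6n$. By the Borel--Cantelli lemma and (C2), almost surely
\[
M(\mathcal H_n)\leq Cn^{-1/2+\eta}\qquad\text{for all $n$ that are powers of $2$},
\]
with a random constant $C$. In particular $M$-almost every point lies in finitely many of these sets, and hence in $\Sigma_0$.

A disc of radius $e^{-n}/2$ centred in $\K$ either has mass at most $n^{-10}$ or is contained in $\mathcal H_n$. We thus recover the modulus of continuity of \cite{BKNSW}:
\begin{equation}\label{modulus}
M(B(x,e^{-s}))\leq Cs^{-1/2+\eta},\qquad x\in\K,\ s\geq1 .
\end{equation}
For $x\in\K$ we have
\begin{equation}\label{Uint}
U(x)\leq C+\int_0^\infty M(B(x,e^{-s}))\,ds .
\end{equation}
By \eqref{modulus}, the range $s\leq j_0$ contributes at most $Cj_0^{1/2+\eta}$. If $j_0$ is a power of $2$ and $x$ lies in none of the sets $\mathcal H_{2^pj_0}$, $p\geq0$, the remaining range contributes at most $C$. Hence $M(\K\cap\{U>Cj_0^{1/2+\eta}\})\leq Cj_0^{-1/2+\eta}$. As $\eta$ is arbitrary, this proves \eqref{tailU}.

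\subsection{Proof of (T1)--(T4)}

By Lemma \ref{bad} and \eqref{markov}, w.h.p.
\begin{equation}\label{good}
\begin{gathered}
M(\text{bad})\leq n^{-1.4},\qquad M(\text{some }j\geq n^{2-4\eps}\text{ is low})\leq n^{-1+2.5\eps},\\
M(\text{some }j\geq n^{2+0.8\eps}\text{ is low})\leq n^{-1-\eps/3}.
\end{gathered}
\end{equation}
We work on this event, with $t$ large.

Call $x$ \emph{regular} if it is not bad and has a low index $j\geq n^{2-4\eps}$. For such a point all low indices are less than $n^3$, so $\lfloor\ell(x)\rfloor$ is low. Since (B3) fails, all low indices are within $n-2$ of one another. Since (B1) fails, we get
\begin{equation}\label{shell}
\int_{B(x,e^{-n})}\1_{\{|s_x(y)-\ell(x)|>n\}}\,s_x(y)\,M(dy)\leq n^{-15}.
\end{equation}
Call the closed disc of radius $e^{-\ell(x)+n}$ around $x$ the \emph{core} of $x$. It carries all the mass of $B(x,e^{-n})$ up to $n^{-15}$. Let
\[
\mathcal T=\{x\in\K\text{ regular}:\ \ell(x)\geq n^{2-3\eps},\ m(x)\geq n^{-1-2\eps}\},
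\]
and choose a maximal family of points $x_i\in\mathcal T$ at mutual distances greater than $e^{-n}/2$. Among the regular points of $B(x_i,e^{-4n})$, choose one whose mark $\ell$ is within $1$ of the supremum. Call it $z_i$ and put $\ell_i=\ell(z_i)$. The trap $B_i$ is the set of points of the core of $z_i$ that are not bad.

By \eqref{shell}, the cores of $x_i$ and $z_i$ meet and their masses differ by $O(n^{-15})$. In particular the core of $z_i$ lies in $B(x_i,e^{-4n})$, and the traps are disjoint.

Let $y\in B_i$. The disc of radius $3e^{-\ell_i+n}$ around $y$ contains the core of $z_i$, so its mass exceeds $n^{-2}$. As (B1) fails, $y$ has a low index $j\geq\ell_i-n-3$. Hence $y$ is regular and $\ell(y)\geq\ell_i-2n-3$. The choice of $z_i$ gives $\ell(y)\leq\ell_i+1$. Also $m(y)=m(x_i)+O(n^{-15})$, and $m_i=m(x_i)+O(n^{-1.4})$ by \eqref{good}. We have shown that
\begin{equation}\label{same}
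m(y)=m_i\big(1+O(t^{-0.3})\big),\qquad\ell(y)=\ell_i+O(t),\qquad y\in B_i .
\end{equation}

Now $L(x,y)=s_x(y)+O(1)$ on $\K'$. Property (T1) follows from the definition of $\mathcal T$ and \eqref{good}, as all points of the traps are regular. Property (T2) follows from \eqref{shell} at $y$ and $\ell(y)\leq\ell_i+1$. Property (T3) follows from \eqref{shell} at $z_i$ and the bound on the bad set. By maximality $\mathcal T\subset\bigcup_iB(z_i,e^{-n})$, so
\begin{equation}\label{cover}
M\Big(\mathcal T\setminus\bigcup_iB_i\Big)\leq Nn^{-15}.
\end{equation}

For (T4), let $x\in\K$ be a point that is not bad and has $U(x)>t^{1-\eps}$. Take $\eta$ small in \eqref{modulus}. The range $s\leq2n^{2-3\eps}$ then contributes $o(t^{1-\eps})$ to \eqref{Uint}. Since (B1) fails, $x$ must have a low index $j\geq2n^{2-3\eps}-1$. So $x$ is regular and $\ell(x)\geq n^{2-3\eps}$. By \eqref{modulus} and \eqref{shell},
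\[
t^{1-\eps}<U(x)\leq Cn^{1/2+\eta}+2\,\ell(x)m(x).
\]
Thus either $x\in\mathcal T$ or $\ell(x)\geq n^{2+\eps}/8$. Property (T4) now follows from \eqref{good} and \eqref{cover}.

Finally we carry out this construction in both charts. By \eqref{thin}, w.h.p.\ no trap is near the circle $|z|=R$. The two families are therefore disjoint, and their union satisfies (T1)--(T4). This completes the proof of Lemma \ref{traps}.\qed

\section{Poisson limit of the traps}\label{sec:poisson}

In this section we prove Lemma \ref{poisson}. For a point $x$ put $a(x)=t\,m(x)$ and $k(x)=(\pi t/m(x)\ell(x))^{1/2}$. In these variables
\begin{equation}\label{change}
\frac{dm\,d\ell}{2\sqrt{2\pi}\,m^2\ell^{3/2}}=\nu(da,dk),
\end{equation}
with $\nu$ given by \eqref{defnu}. Lemmas \ref{palm} and \ref{marks} therefore give, for measurable $\zeta\geq0$,
\begin{equation}\label{first}
\E\int\zeta(x,a(x),k(x))\,\1_{\{\ell(x)\geq4n\}}\frac{M^b(dx)}{m(x)}\leq C\int\zeta\,d^2x\,d\nu .
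\end{equation}

\subsection{Convergence on compact sets}

Let $\zeta\geq0$ be smooth with compact support in $\operatorname{int}\K\times(0,\infty)^2$, and write $\zeta[x]=\zeta(x,a(x),k(x))$. Set
\[
Y_t=\int\zeta[x]\,\frac{M(dx)}{m(x)},\qquad\Lambda(\theta)=\int(1-e^{-\theta\zeta})\,dM\,d\nu .
\]
Define $Y_t^b$ and $\Lambda_b$ by replacing $M(dx)$ with $M^b(dx)$, keeping the same marks.

If $\zeta[x]\neq0$, then $m(x)\asymp1/t$ and $\ell(x)\asymp t^2$. If moreover $x$ is not bad, the size of $m(x)$ forces a low index in $[3n,n^3)$. Then $\lfloor\ell(x)\rfloor$ is low and $x\in\mathcal T$. By \eqref{good}, \eqref{same} and \eqref{cover},
\begin{equation}\label{sum}
Y_t=\sum_i\zeta(z_i,a_i,k_i)+o(1).
\end{equation}
We claim the following asymptotic form of Mecke's equation.

\begin{lemma}\label{mecke}
For $\theta>0$ and every bounded measurable function $\Psi$ of the field,
\[
\E\big[\Psi\,\big(Y_t^b-\Lambda_b'(\theta)\big)\,e^{-\theta Y_t}\big]\to0 .
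\]
\end{lemma}

Admit this for the moment. Let $\Psi_0$ be bounded and vanish outside $\mathcal C_b\cap\{M(\K)\leq b\}$, and take $\Psi=\Psi_0e^{\Lambda(\theta)}$. The lemma says that the derivative in $\theta$ of $\E[\Psi_0e^{\Lambda(\theta)-\theta Y_t}]$ tends to $0$. By \eqref{first}, this derivative is bounded uniformly in $t$ and $\theta\in(0,1]$. Integrating over $\theta$ gives $\E[\Psi_0e^{\Lambda(1)-Y_t}]\to\E\Psi_0$. Letting $b\to\infty$, we obtain
\[
\E[\Psi e^{-Y_t}]\to\E[\Psi e^{-\Lambda(1)}]\qquad\text{for all bounded }\Psi .
\]
With \eqref{sum}, this shows that $\sum_i\delta_{(z_i,a_i,k_i)}$ converges stably, in the vague topology, to the Poisson process with conditional intensity $M\otimes\nu$.

\medskip\noindent{\it Proof of Lemma \ref{mecke}.} We have $Y_t^be^{-\theta Y_t}\leq1/\theta$, and $\Lambda_b'(\theta)$ is integrable. By approximation we may therefore assume that $\Psi$ is a bounded Lipschitz function of finitely many averages of $h$ against smooth test functions.

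Let $\Psi^x$ be obtained by multiplying these test functions by a smooth cutoff at scale $e^{-2n}$ that vanishes on $B(x,e^{-2n})$. This changes them by $O(e^{-n})$ in $H^{1/2}$. As $h$ is locally in $H^{-1/2}$, we have $\sup_x|\Psi^x-\Psi|\to0$ almost surely. Let $Y_t^x$ be the part of the integral $Y_t$ that comes from outside $B(x,2e^{-2n})$. Both $\Psi^x$ and $Y_t^x$ are $\mathcal F_{x,n}$-measurable. Consider
\[
I_t=\int\Psi^x\,e^{-\theta Y_t^x}\;\zeta[x]\,e^{-\theta\zeta[x]}\;\frac{M^b(dx)}{m(x)} .
\]

We first show that $I_t-\Psi Y_t^be^{-\theta Y_t}\to0$ in $L^1$. Bad points contribute at most $Ct\,M^b(\text{bad})$ to either term, and this tends to $0$ in $L^1$ by Lemma \ref{bad}. If $x$ is not bad and $\zeta[x]\neq0$, then $Y_t-Y_t^x\leq C$ by \eqref{shell}. So the remaining contribution to either term is at most $CY_te^{-\theta Y_t}\leq C$, and it is enough to prove convergence in probability. On the event \eqref{good}, we may restrict to $x\in\bigcup_iB_i$ by \eqref{cover}. For such $x$, (T3) and \eqref{same} give $Y_t-Y_t^x=\zeta[x]+o(1)$ uniformly. This proves the claim.

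We now compute $\E I_t$ by Lemma \ref{palm}, conditioning on $\mathcal F_{x,n}$. By Lemma \ref{marks} and \eqref{change},
\[
\Theta_x\Big[\frac{\zeta[x]\,e^{-\theta\zeta[x]}}{m(x)}\,\Big|\,\mathcal F_{x,n}\Big]\longrightarrow\chi(x):=\int\zeta e^{-\theta\zeta}(x,a,k)\,\nu(da,dk)\qquad\text{in }L^1(\Theta).
\]
Hence $\E I_t=\Theta[\Psi^xe^{-\theta Y_t^x}\chi(x)]+o(1)$. The event $Y_t^x\neq Y_t$ requires $M(B(x,e^{-n}))\geq c/t$, so it is contained in $\mathcal H_n$, and $\Theta(\mathcal H_n)\to0$. Therefore
\[
\E I_t=\E\Big[\Psi e^{-\theta Y_t}\int\chi\,dM^b\Big]+o(1)=\E\big[\Psi e^{-\theta Y_t}\Lambda_b'(\theta)\big]+o(1).\qed
\]

\subsection{Proof of Lemma \ref{poisson}}

Let $\psi$ be admissible. Let $\mathcal O$ be the set of $(z,a,k)\in\operatorname{int}\K\times(0,\infty)^2$ such that $z$ avoids the exceptional null set of $\psi$ and the points $x_j$. The complement of $\mathcal O$ in $\K\times(0,\infty)^2$ is null for $M\otimes\nu$. By the previous subsection, the lemma holds if $a\psi$ is multiplied by a continuous cutoff with compact support in $\mathcal O$, jointly for finitely many $\psi$. It remains to remove the cutoff.

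Let $\mathcal K'\subset\mathcal O$ be compact and let $\mathcal K\subset\mathcal O$ be a compact neighbourhood of $\mathcal K'$. W.h.p.\ no trap is within distance $e^{-\ln^2t}$ of the points $x_j$, so $\psi^*(z_i)\leq C\psi^*(x)$ for $x\in B_i$. By \eqref{same}, w.h.p.
\[
\sum_{(z_i,a_i,k_i)\notin\mathcal K}1\wedge\big(a_i|\psi(z_i,k_i)|\big)\leq C\int\zeta(x,a(x),k(x))\,\1_{\{\ell(x)\geq4n\}}\frac{M(dx)}{m(x)},
\]
where
\[
\zeta(x,a,k)=\1_{\{x\in\K,\ (x,a,k)\notin\mathcal K'\}}\,\Big(1\wedge\big(a\,\psi^*(x)\,e^{-ck^2/4}\big)\Big).
\]
By \eqref{first}, the expectation of the right side on $\mathcal C_b$ is at most $C\int\zeta\,d^2x\,d\nu$. Since $\int_0^\infty(1\wedge au)\,a^{-3/2}da=4\sqrt u$ and $\sqrt{\psi^*}$ is integrable, this tends to $0$ as $\mathcal K'$ increases to $\mathcal O$. The corresponding part of $\int\psi\,d\Xi$ also tends to $0$, because $M(\sqrt{\psi^*})<\infty$ almost surely. By (C2), the cutoff can be removed. The argument is the same in the second chart, and Lemma \ref{poisson} is proved.\qed

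\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{bessel}
Let $\beta$ be a three dimensional Bessel process with any starting point. For $u,\kappa\geq1$,
\[
\P\big(\min\nolimits_{[u,u+1]}\beta\leq\kappa\big)\leq C\kappa^3u^{-3/2}.
\]
\end{lemma}

\begin{proof}
Write $\beta$ as the norm of a Brownian motion in $\R^3$. By the strong Markov property, given the event we have $\beta_{u+1}\leq\kappa+1$ with probability bounded below. The Gaussian density at time $u+1$ is at most $u^{-3/2}$.
\end{proof}

\begin{lemma}\label{maxp}
Let $E\subset\S^2$ be a nonempty Borel set, $\ell\geq0$, and $\Phi(x)=\int_E(L(x,y)-\ell)_+M(dy)$. Then $\sup_{\S^2}\Phi\leq\sup_E\Phi+M(E)\ln2$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\sup_{\bar E}\Phi=\sup_E\Phi$. If $x'$ is a point of $\bar E$ closest to $x$, then $d(x',y)\leq2d(x,y)$ for all $y\in E$. Hence $\Phi(x)\leq\Phi(x')+M(E)\ln2$.
\end{proof}

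\end{document}
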